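\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Critical exponents in the Boundary Harnack Principle]{Critical H\"older exponents in the Boundary Harnack Principle for quasilinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Boundary Harnack Principle in H\"older domains of exponent $\alpha>\frac23$ for all homogeneous monotone operators with measurable coefficients, and of exponent $\alpha>1-\frac12\min\{p,p'\}$ for operators of $p$-Laplace type. The first exponent is the best one valid in all dimensions. The second is optimal for $p<2$ in each dimension $n\ge3$.
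\end{abstract}

\maketitle

\section{Introduction}

This paper asks how rough a graph domain can be if the boundary Harnack principle is to hold for nonlinear equations in divergence form. The principle says that the quotient of two positive solutions stays bounded near a part of the boundary where both vanish.

For linear equations the answer is known. After the work of Bass and Burdzy \cite{BB}, the principle was proved in H\"older domains of every exponent $\alpha>0$ by Ba\~nuelos, Bass and Burdzy \cite{BBB}. Analytic proofs are due to Ferrari \cite{F} and to De Silva and Savin \cite[Theorem 1.1]{DS}. For the Laplacian, Aikawa \cite{A1,A2} showed that a Dini modulus of continuity suffices and that this is sharp.

For the $p$-Laplacian, Lewis and Nystr\"om \cite{LN1,LN2} proved the principle in Lipschitz domains. Hara \cite{H} recently extended it to uniform domains and to all homogeneous monotone operators. H\"older domains need not be uniform, and the linear arguments do not carry over, since they use a uniformly elliptic equation for the difference of two solutions.

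We keep the notation of \cite{DS}. Let $\omega$ be continuous and concave on $[0,\infty)$, with $\omega(0)=0$ and $\omega(t)\ge t$. Let $g:\overline B_1'\subset\R^{n-1}\to\R$ have modulus of continuity $\omega$, with $g(0)=0$, and set
$$\Gamma:=\{x_n=g(x')\},\qquad \cC_r:=\{x'\in B_r',\quad g(x')<x_n<g(x')+r\}.$$

Fix $1<p<\infty$ and $p'=p/(p-1)$. We consider $Lu=\dv\cA(x,\nabla u)$, where $\cA$ is measurable in $x$, continuous and positively homogeneous of degree $p-1$ in $\xi$, and (omitting $x$)
\begin{equation}\label{S1}
\begin{gathered}
\cA(\xi)\cdot\xi\ge\Lambda^{-1}|\xi|^p,\qquad |\cA(\xi)|\le\Lambda|\xi|^{p-1},\\
D(\xi,\eta):=(\cA(\xi)-\cA(\eta))\cdot(\xi-\eta)\ge0 .
\end{gathered}
\end{equation}
Given $\mu,\nu\in[0,\frac12]$, we say that $L$ has \emph{type} $(\mu,\nu)$ if in addition
\begin{equation}\label{S2}
|\xi-\eta|\le\Lambda D(\xi,\eta)^\mu,\qquad |\cA(\xi)-\cA(\eta)|\le\Lambda D(\xi,\eta)^\nu\qquad\text{when }|\xi|+|\eta|=1 .
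\end{equation}
A condition with exponent $0$ is void. The critical exponent of the type is
$$\alpha_*:=1-\gamma,\qquad \frac1\gamma:=3-2\min\Big\{\mu,\frac1p\Big\}-2\min\Big\{\nu,\frac1{p'}\Big\}.$$

\begin{thm}\label{T1}
Let $L$ have type $(\mu,\nu)$ and suppose that
\begin{equation}\label{Dini}
\int_0^1\frac{\omega(t)}{t^{\alpha_*}}\,\frac{dt}t<\infty .
\end{equation}
If $u,v>0$ solve $Lu=Lv=0$ in $\cC_1$ and vanish on $\Gamma$, then
$$\frac vu\le C\,\frac vu\Big(\frac12e_n\Big)\quad\text{in }\cC_{1/2},\qquad C=C(n,p,\mu,\nu,\Lambda,\omega).$$
In particular this holds when $g\in C^\alpha$ with $\alpha>\alpha_*$.
\end{thm}

Vanishing on $\Gamma$ means that $\varphi u\in W_0^{1,p}(\cC_1)$ whenever $\varphi$ is Lipschitz and is zero in $\cC_1\setminus\cC_r$ for some $r<1$. The main cases are the following.

\begin{itemize}
\item Every operator satisfying \eqref{S1} has type $(0,0)$. This includes the unweighted operators of \cite{HKM}. Here $\alpha_*=\frac23$.
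\item Type $(\frac12,\frac12)$ amounts to the usual structure conditions of $p$-Laplace type,
$$D(\xi,\eta)\ge c(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2,\quad |\cA(\xi)-\cA(\eta)|\le C(|\xi|+|\eta|)^{p-2}|\xi-\eta|.$$
Here $\alpha_*=1-\frac12\min\{p,p'\}<\frac12$. For $p=2$, \eqref{Dini} is the Dini condition, so Theorem \ref{T1} contains \cite[Theorem 1.1]{DS}.
\item Orthotropic operators $\sum\partial_i(a_i(x)|\partial_iu|^{p-2}\partial_iu)$ have type $\mu=\min\{\frac12,\frac1p\}$, $\nu=\min\{\frac12,\frac1{p'}\}$. Again $\alpha_*=1-\frac12\min\{p,p'\}$.
\end{itemize}

Unlike in the linear theory, a restriction on $\alpha$ is necessary. We say that the principle \emph{fails} for $g$ if some operator of the given type has two positive solutions in $\cC_1$ which vanish on $\Gamma$ and whose quotient is unbounded in $\cC_{1/2}$.

\begin{thm}\label{T2}
\leavevmode
\begin{enumerate}
\item[(a)] Let $n\ge3$, $p\le2$, $\mu=\frac12$, $0<\nu\le\frac1{p'}$ and $\nu<\frac12$. If the integral \eqref{Dini} diverges, the principle fails for $g=\omega(|x_{n-1}|)$.
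\item[(b)] Let $1<p<\infty$, $\mu\le\frac1p$, $\nu\le\frac1{p'}$ and $0<\alpha<\alpha_*$. If $n$ is large, the principle fails for some $g\in C^\alpha$.
\item[(c)] Let $n\ge3$, $p<2$, $\mu=\nu=\frac12$ and $0<\alpha<\alpha_*=1-\frac p2$. Then the principle fails for some $g\in C^\alpha$.
\end{enumerate}
\end{thm}

Thus \eqref{Dini} is necessary and sufficient in case (a), and by (b) the exponent $\frac23$ cannot be lowered for any $p$. In (b) and (c) the constant $\Lambda$ depends on $\alpha$, and in (b) so does $n$. We do not settle the endpoint $\alpha=\alpha_*$ outside case (a). Nor do we claim that $\alpha_*$ is optimal for type $(\frac12,\frac12)$ when $p>2$, or for the $p$-Laplacian itself.

Section 2 contains a Caccioppoli inequality for high powers of $v/u$ and a Poincar\'e inequality for the region where the solutions are very small or very large. In Section 3 we combine them in a Moser iteration to prove Theorem \ref{T1}. Section 4 contains the counterexamples.

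\section{Two lemmas}

In Sections 2 and 3 we normalize $u(\frac12e_n)=v(\frac12e_n)=1$. Constants depending only on $n,p,\mu,\nu,\Lambda,\omega$ are called universal. Since $D$ is bounded in \eqref{S2}, we may decrease $\mu$ and $\nu$, and we assume $\mu\le1/p$, $\nu\le1/p'$. We use the interior Harnack inequality \cite{S}. We also use that $u$ and $v$, extended by zero below $\Gamma$, are subsolutions, so that they are bounded in $\cC_r$ for $r<1$.

If $L$ is linear then $v^qu^{1-q}$ is a subsolution for $q\ge1$. The first lemma is a nonlinear substitute for this fact. Energy estimates on the level sets of $v/u$ are the basis of \cite{H}. Here we use powers of $v/u$ as test functions, as in Picone's identity, and the point is the exact dependence on $q$.

\begin{lem}\label{l1}
Let $0<\eta<1$, $\bar u=\min\{u+\eta,1\}$, $q\ge2$ and $W=v^q\bar u^{1-q}$. If $\varphi\ge0$ is Lipschitz and vanishes in $\cC_1\setminus\cC_{3/4}$, then
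$$\|\nabla(\varphi W)\|_{L^p(\cC_1)}\le C\,q^{\frac1\gamma-1}\,\|W\nabla\varphi\|_{L^p(\cC_1)},$$
with $C$ universal.
\end{lem}

The second lemma uses the observation of \cite{DS} that the capacity of the complement decreases along vertical lines. It is also close to the estimates of capacitary width in \cite{A1}.

\begin{lem}\label{l2}
There are universal $C_1\ge1$ and $\rho_0\le\frac12$ with the following property. For $\rho\le\rho_0$ let
$$T(\rho):=C_1\int_\rho^1\frac{\omega(t)}{t^2}\,dt,\qquad G_\rho:=\{x\in\cC_1:\ |\log u|+|\log v|\le T(\rho)\}.$$
Then every $\phi\in W_0^{1,p}(\cC_1)$ satisfies
$$\|\phi\|_{L^p(\cC_{5/8})}\le C\rho\|\nabla\phi\|_{L^p(\cC_1)}+C\|\phi\|_{L^p(G_\rho)}.$$
\end{lem}

We record that, for $\rho\le\frac12$,
\begin{equation}\label{Tp}
T(\rho)\ge\log\frac1\rho,\qquad T(\rho)\ge C_1\frac{\omega(\rho)}{2\rho},\qquad T(\rho/2)\le3T(\rho).
\end{equation}

\begin{proof}[Proof of Lemma \ref{l1}]
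Let $N=p(q-1)+1$, and on $\{\varphi>0\}$ set
$$a=(1-\tfrac1N)\nabla\log\bar u,\qquad b=\nabla\log v,\qquad e=\nabla\log\varphi,\qquad\zeta=(\varphi W)^p.$$
Since $v$ is bounded in $\cC_{3/4}$ and $\eta\le\bar u\le1$, the functions $\zeta v^{1-p}$ and $\zeta\bar u^{1-p}$ belong to $W_0^{1,p}(\cC_1)$, and all integrals below are finite. We test the equation of $v$ with the first function, and the supersolution $\bar u$ with the second. After dividing by positive constants we find
\begin{gather*}
\int\zeta\,\cA(b)\cdot\Big(b-a+\frac pNe\Big)=0,\\
\int\zeta\,\cA(a)\cdot\Big(b-a-\frac{p-1}{p^2q(q-1)}\,a+\frac1qe\Big)\ge0 .
\end{gather*}
We subtract, multiply by $q^2$ and use $0\le p/N-1/q\le Cq^{-2}$. With $\cE:=q^2D(b,a)+|a|^p$, this gives
\begin{equation}\label{en}
\int\zeta\,\cE\le C\int\zeta\,\big(q|\cA(b)-\cA(a)|+|a|^{p-1}\big)\,|e| .
\end{equation}

Let $m=|a|+|b|$. By \eqref{S1} and Young's inequality, $m^p\le C(D(b,a)+|a|^p)\le C\cE$. By \eqref{S2} and homogeneity,
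\begin{gather*}
|b-a|\le\Lambda m^{1-p\mu}D^\mu\le Cq^{-2\mu}\cE^{1/p},\\
|\cA(b)-\cA(a)|\le\Lambda m^{p-1-p\nu}D^\nu\le Cq^{-2\nu}\cE^{1/p'},
\end{gather*}
because both exponents of $m$ are nonnegative. The second bound, \eqref{en} and H\"older's inequality yield
$$\Big(\int\zeta\,\cE\Big)^{1/p}\le Cq^{1-2\nu}\|W\nabla\varphi\|_{L^p}.$$
By the first bound, $\nabla\log W=q(b-a)+a/p'$ has length at most $Cq^{1-2\mu}\cE^{1/p}$. The lemma follows, since $2-2\mu-2\nu=\frac1\gamma-1\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
Write $f=|\log u|+|\log v|$, $h(x)=x_n-g(x')$ and $I=\int_\rho^1\omega(t)t^{-2}dt$. If $x\in\cC_{5/8}$, $t\le\rho_0$ and $h(x)\ge5\omega(t)$, then $B_{2t}(x)\subset\cC_1$. Hence one can climb vertically from height $5\omega(t)$ to height $5\omega(2t)$ with a Harnack chain of $C\omega(t)/t$ balls. From height $5\omega(\rho_0)$ a universal number of balls reaches $\frac12e_n$. Summing over $t=\rho,2\rho,4\rho,\dots$ we obtain
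\begin{equation}\label{ch}
f\le CI\quad\text{in }B_\rho(x),\qquad\text{if }x\in\cC_{5/8},\ h(x)\ge5\omega(\rho).
\end{equation}

For $x\in\cC_{5/8}$ we rescale $B_\rho(x)$ to $B_1$ and denote by $E$ the image of $\{h\le0\}$. Let $\operatorname{cap}(x)$ be the infimum of $\|\nabla\xi\|_{L^p}$ over Lipschitz functions $\xi$, compactly supported in $B_4$ and equal to $1$ near $E\cap\overline B_3$. Since $\Gamma$ is a graph, $\operatorname{cap}(x+te_n)$ is nonincreasing in $t$. We may assume that $\phi\in C_0^\infty(\cC_1)$. Let $\delta$ be a small universal constant, chosen below.

Suppose first that $\operatorname{cap}(x)\ge\delta$. Since $\phi$ vanishes near $E$, Maz'ya's inequality \cite{Ma} gives $\|\phi\|_{L^p(B_4)}\le C\delta^{-1}\|\nabla\phi\|_{L^p(B_4)}$.

Suppose next that $\operatorname{cap}(x)<\delta$, and take an admissible $0\le\xi\le1$ with $\|\nabla\xi\|_{L^p}<\delta$. Let $\varphi\in C_0^\infty(B_3)$ be nonnegative and equal to $1$ in $B_2$. Testing with $(\varphi(1-\xi))^pu^{1-p}$, and likewise for $v$, we get $\|(1-\xi)\nabla f\|_{L^p(B_2)}\le C$. Assume that $\{f\le t\}$ covers half of $B_1$. Then
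$$\psi:=(1-\xi)\min\{1,(f-t)^+/k\},$$
extended by zero to $E$, vanishes in half of $B_1$. Poincar\'e's inequality gives
$$\|\psi+\xi\|_{L^p(B_2)}\le C(\delta+1/k).$$
But $\psi+\xi=1$ in $B_2\setminus\{f\le t+k\}$. So, for $\delta$ small and $k$ large universal, $\{f\le t+k\}$ covers half of $B_1(-e_n)$.

By monotonicity this applies at all the points $x+i\rho e_n$, $i\ge0$, up to the first one at which \eqref{ch} holds. There are at most $C\omega(\rho)/\rho\le CI$ of them. Descending from the top one, we find that $G_\rho$ covers half of $B_\rho(x)$ if $C_1$ is large. Therefore, in both cases,
$$\|\phi\|_{L^p(B_\rho(x))}\le C\rho\|\nabla\phi\|_{L^p(B_{4\rho}(x))}+C\|\phi\|_{L^p(G_\rho\cap B_\rho(x))}.$$
We conclude by summing the $p$-th powers over a maximal $\rho$-separated subset of $\cC_{5/8}$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Let
$$\Omega_r:=\{x\in\cC_1:\ \dist(x,\cC_{1/2})<r\},\qquad 0<r\le r_0,$$
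where $r_0<1$ is universal and $\Omega_{r_0}\subset\cC_{5/8}$. By Fubini's theorem, \eqref{Dini} says that
\begin{equation}\label{DT}
\int_0^1T(\rho)\rho^{\gamma-1}d\rho<\infty .
\end{equation}
The idea is to estimate the $q$-th power of $v/u$ at the scale $\rho\sim q^{-1/\gamma}$, where the gain in Lemma \ref{l2} balances the loss in Lemma \ref{l1}. There are three steps.

\medskip

\textit{Step 1.} With $\bar u$ as in Lemma \ref{l1}, let
$$M(r):=\max\Big\{1,\ \log\sup_{\Omega_r}\frac v{\bar u}\Big\}<\infty .$$
We claim that, with $C$ universal,
\begin{equation}\label{MM}
M(r)\le C\Big(\frac{M(r')}{r'-r}\Big)^\gamma\qquad\text{for }0<r<r'\le r_0 .
\end{equation}

Write $M=M(r')$ and $K=M/(r'-r)\ge1$. Let $0\le\chi\le1$ be equal to $1$ in $\Omega_r$ and to $0$ in $\cC_1\setminus\Omega_{r'}$, with $|\nabla\chi|\le1/(r'-r)$. For $q\ge2$ set
$$w=\chi^M\,v/\bar u,\qquad\phi_q=\bar u\,w^q,\qquad I_q=1+\|\phi_q\|_{L^p}.$$
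Where $0<\chi\le e^{-2}$ we have $\phi_q/\chi\le\chi^{Mq-1}e^{Mq}\le1$. Thus $\phi_q/\chi\le1+e^2\phi_q$, and Lemma \ref{l1} with $\varphi=\chi^{Mq}$ gives
\begin{equation}\label{gr}
\|\nabla\phi_q\|_{L^p}\le CKq^{1/\gamma}I_q .
\end{equation}
We apply Lemma \ref{l2} with $\rho_q:=c\,K^{-1}q^{-1/\gamma}$. For $c$ small the gradient term is absorbed, and
$$I_q\le C\big(1+\|\phi_q\|_{L^p(G_{\rho_q})}\big).$$

In $G_\rho$ we have $w\le e^{2T(\rho)}$, hence $\log I_2\le CT(\rho_2)$. With $n'=n/(n-1)$ we also have $\phi_{n'q}=\bar u^{1-n'}\phi_q^{n'}\le e^{T(\rho)}\phi_q^{n'}$ in $G_\rho$. The Sobolev inequality, \eqref{gr} and \eqref{Tp} then give
$$I_{n'q}\le Ce^{T(\rho_{n'q})}\big(Kq^{1/\gamma}I_q\big)^{n'}\le e^{CT(\rho_{n'q})}I_q^{n'}.$$
We iterate along $q_j=2(n')^j$. Since $\bar u\ge\eta$ and the $\rho_{q_j}$ form a geometric sequence,
$$\log\sup w\le\limsup_{j\to\infty}\frac{\log I_{q_j}}{q_j}\le C\sum_j\frac{T(\rho_{q_j})}{q_j}\le CK^\gamma\sum_jT(\rho_{q_j})\rho_{q_j}^\gamma\le CK^\gamma,$$
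by \eqref{DT}. This proves \eqref{MM}.

\medskip

\textit{Step 2.} [The case $\gamma<1$] For $s_i=r_0(1-2^{-i-1})$, \eqref{MM} gives
$$\log M(s_i)\le C(i+1)+\gamma\log M(s_{i+1}).$$
As $M(r_0)$ is finite, $\log M(r_0/2)\le C\sum(i+1)\gamma^i\le C$. Hence $v\le C(u+\eta)$ in $\cC_{1/2}$, and we let $\eta\to0$.

\medskip

\textit{Step 3.} [The case $\gamma=1$] Now $p=2$ and $\mu=\nu=\frac12$, and we can follow the scheme of \cite{DS}. For constants $t,k\ge0$ let $w=(v-tu-k)^+$. Testing the difference of the equations of $v$ and $tu$ with $\varphi^2w$, we get $\|\nabla(\varphi w)\|_{L^2}\le C\|w\nabla\varphi\|_{L^2}$. This holds for all $k$, so De Giorgi's estimate gives $w(x)\le C\rho^{-n/2}\|w\|_{L^2(B_\rho(x)\cap\cC_1)}$.

Let $\rho_j=2^{-j}$, $T_j=T(\rho_j)$ and $h_j=C_2\rho_jT_j$, with $C_2$ large. We claim that for $r+h_j\le r_0$,
\begin{equation}\label{dec}
w=0\ \text{ in }G_{\rho_j}\cap\Omega_{r+h_j}\quad\Longrightarrow\quad\sup_{\Omega_r}w\le e^{-6T_j}\sup_{\Omega_{r+h_j}}w .
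\end{equation}
Indeed, Lemma \ref{l2} applied to $w$ times a cutoff gives $\|w\|_{L^2(\Omega_s)}\le\frac12\|w\|_{L^2(\Omega_{s+C\rho_j})}$ as long as $s+C\rho_j\le r+h_j$. We iterate this about $C_2T_j/C$ times, and then use De Giorgi's estimate and \eqref{Tp}.

By \eqref{DT} we can fix a large universal $j_0$ with $\sum_{j\ge j_0}h_j\le r_0/4$. If $\sup_{\Omega_r}v\ge2e^{T_j}$, then \eqref{dec} for $w=(v-e^{T_j})^+$ gives $\sup_{\Omega_{r+h_j}}v\ge e^{7T_j}\ge2e^{T_{j+1}}$. Since $v$ is bounded in $\Omega_{r_0}$, it follows that $v\le C_3:=2e^{T_{j_0}}$ in $\Omega_{r_0/2}$.

Finally let $C_4=C_3e^{2T_{j_0}}$, $r_{j_0}=r_0/2$, $t_{j_0}=0$, and $r_{j+1}=r_j-h_j$, $t_{j+1}=t_j+C_4e^{-T_j}$. We show by induction that
$$v\le t_ju+C_4e^{-2T_j}\quad\text{in }\Omega_{r_j}.$$
This is true for $j_0$. If it holds for $j$, then $w=(v-t_{j+1}u)^+$ vanishes in $G_{\rho_j}\cap\Omega_{r_j}$. By \eqref{dec}, $w\le C_3e^{-6T_j}\le C_4e^{-2T_{j+1}}$ in $\Omega_{r_{j+1}}$, as required. The $t_j$ are bounded by \eqref{Tp}, so $v\le Cu$ in $\cC_{1/2}$.
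\qed

\section{Some counterexamples}

In this section we prove Theorem \ref{T2}. In each example we first construct two functions and their fluxes, and then choose an operator to fit them. We write $s=1/(1-\nu)\le2$, and $\sim$ denotes comparability. Our operators are odd and strictly monotone, so the Dirichlet problem is solvable and the comparison principle holds \cite[Chapter 3]{HKM}.

\begin{lem}\label{l3}
Let $\mu,\nu\in(0,\frac12]$ and $C_0\ge1$. There are $c_0,\Lambda>0$ with the following property. Let $a,A,h,k\in\R^n$ and $\kappa:=k\cdot h$ satisfy
\begin{gather}
|a|=1,\qquad|A|\le C_0,\qquad A\cdot a\ge1/C_0,\label{H1}\\
0<\kappa\le c_0,\quad|h|\le C_0\kappa^\mu,\quad|k|\le C_0\kappa^\nu,\quad|A\cdot h|+|k\cdot a|\le c_0\sqrt\kappa .\label{H2}
\end{gather}
Then there is an odd map $\cA$ of type $(\mu,\nu)$ with constant $\Lambda$, depending measurably on the data, such that $\cA(a)=A$ and $\cA(a+h)=A+k$.
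\end{lem}

We use the lemma as follows. Given positive functions $u$ and $v=ue^f$, and fields $F,G$ with $\dv F=0$, $\dv G\ge0$, we define $m,a,h,A,k$ by
\begin{equation}\label{data}
\begin{gathered}
m=|\nabla\log u|,\qquad a=\frac{\nabla u}{|\nabla u|},\qquad h=\frac{\nabla f}m,\\
F=(mu)^{p-1}A,\qquad G=(mv)^{p-1}(A+k).
\end{gathered}
\end{equation}
If the lemma applies almost everywhere with a fixed $C_0$, we obtain an operator with $\cA(x,\nabla u)=F$ and $\cA(x,\nabla v)=G$. Then $u$ is a solution and $v$ is a subsolution.

The next lemma passes from examples in a cylinder to examples in a H\"older domain. From now on points are written $(x,y,z)\in\R^{n-d-1}\times\R^d\times\R$, and $\Sigma=\{|y|<1\}$.

\begin{lem}\label{l4}
Let $\beta>1$. Suppose that for arbitrarily small $\eps>0$ there is an odd, strictly monotone operator of type $(\mu,\nu)$ in $\Sigma$, with a solution $u_*$ and a subsolution $v_*$, locally Lipschitz in $\overline\Sigma$, such that
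$$u_*\sim e^z(1-|y|),\qquad\Big|\log\frac{v_*}{u_*}+\eps z\Big|\le C+\eps^\beta|x|.$$
Suppose that $\Lambda$ and the constants here are independent of $\eps$. Then for each $0<\alpha<1-1/\beta$ the principle fails for some $g\in C^\alpha$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{l3}]
The constants $C$ below do not depend on $c_0$. Let $r=1/\mu$ and $[t]^q=|t|^{q-1}t$, and let $|\cdot|_r$ be the $\ell^r$ norm. The type is preserved by the substitutions $\cA\mapsto cT^t\cA(T\xi)$. We take $c=A\cdot a$, and $T$ sending $a$ to $e_n$, and $A^\perp$ to $e_n^\perp$ by a small multiple of an isometry. This reduces the problem to
$$a=A=e_n,\quad|h'|^r\le\kappa/4,\quad|k'|\le C\kappa^\nu,\quad|h_n|+|k_n|\le Cc_0\sqrt\kappa,\quad\kappa\le Cc_0 .$$
For $\ell\perp e_n$ with $|\ell|\le C$, and $\theta\in\R$, define
\begin{gather*}
\|\xi\|^s=\tfrac12|\xi_n|^s+\tfrac12|\xi|_r^s+|\ell\cdot\xi|^s,\\
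\cA(\xi)=\tfrac1p\nabla\|\xi\|^p+\theta\,\|\xi\|^{p-1-s/2}\,[\ell\cdot\xi]^{s/2}\,e_n .
\end{gather*}
Then $\cA(e_n)=e_n$.

We check that $\cA$ has type $(\mu,\nu)$ for $|\theta|$ small. The growth and coercivity bounds are clear. Let $|\xi|+|\eta|=1$. If one of the two vectors is small then $D\ge c$, so assume $|\xi|\sim|\eta|\sim1$. For a $C^1$ norm $\mathcal N$, with $t=\mathcal N(\xi)$ and $t'=\mathcal N(\eta)$, the quantity $D$ of the map $\frac1q\nabla\mathcal N^q$ equals
$$(t^{q-1}-t'^{\,q-1})(t-t')+t^{q-1}\big(t'-\nabla\mathcal N(\xi)\cdot\eta\big)+t'^{\,q-1}\big(t-\nabla\mathcal N(\eta)\cdot\xi\big).$$
The three terms are nonnegative. So this quantity dominates $(t-t')^2$, and it changes by a bounded factor when $q>1$ is changed. We apply this to $\|\cdot\|$ with $q=p,s$, and to $|\cdot|_r$ with $q=s,r$. If $D_0$ is the value of $D$ for $\theta=0$, we get
$$D_0\sim d_s(\xi_n,\eta_n)+d_s(\ell\cdot\xi,\ell\cdot\eta)+\sum_id_r(\xi_i,\eta_i),\quad d_q(t,t'):=(|t|+|t'|)^{q-2}|t-t'|^2 .$$
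Since $s\le2\le r$, we obtain the following bounds for increments between $\xi$ and $\eta$:
\begin{itemize}
\item $CD_0^{1/2}$ for $\|\xi\|$, $|\xi|_r$, $\xi_n$, $[\xi_i]^{r-1}$ and $[\ell\cdot\xi]^{s/2}$;
\item $CD_0^\nu$ for $[\xi_n]^{s-1}$ and $[\ell\cdot\xi]^{s-1}$;
\item $CD_0^\mu$ for $\xi$.
\end{itemize}
Hence $|D-D_0|\le C|\theta|D_0$, and \eqref{S1}, \eqref{S2} follow.

It remains to choose $\ell$ and $\theta$. Let $b=e_n+h$, and for $t\in[\kappa/2,2\kappa]$ let
$$j(t)=\big(\tfrac12b_n^s+\tfrac12|b|_r^s+t\big)^{1-p/s}\,k'-\tfrac12|b|_r^{s-r}\big([h_i]^{r-1}\big)_{i<n}.$$
For $c_0$ small, $t\mapsto j(t)\cdot h'$ is a contraction of $[\kappa/2,2\kappa]$. Let $t$ be its fixed point and $\ell=t^{-\nu}j(t)$. Then $|\ell|\le C$, because $|h'|^{r-1}\le\kappa^{1-\mu}\le\kappa^\nu$. Moreover $(\ell\cdot b)^s=t$ and $(\ell\cdot b)^{s-1}\ell=j(t)$, so the first $n-1$ components of $\cA(b)$ equal $k'$. The last component is
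$$1+O(|h_n|+\kappa)+\theta\|b\|^{p-1-s/2}\sqrt t,$$
where the $O$ term does not depend on $\theta$. It equals $1+k_n$ for some $|\theta|\le C\sqrt{c_0}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l4}]
For $j$ large choose $\eps_j$ with $\rho_j:=\eps_j^\beta\le8^{-j}$. Let $H_j=\rho_j^\alpha$, pick $y_j$ with $|y_j|=2^{-j}$, and set
$$g=-\sum_jH_j\min\big\{1,\ (2-|y-y_j|/\rho_j)^+\big\}.$$
The terms have disjoint supports, and $[g]_{C^\alpha}\le1$. The region above $\Gamma$ is the upper half-space together with the trenches
$$K_j=\{-H_j<z\le0,\quad|y-y_j|<\rho_j(2+z/H_j)\}.$$
The map $\rho_j^{-1}\big(x,\frac{y-y_j}{2+z/H_j},z\big)$ sends $K_j$ into $\Sigma$, and is uniformly bi-Lipschitz up to the dilation. We use it to transplant to $K_j$ the operator and the functions $u_*,v_*$ corresponding to $\eps_j$. For $z>0$ we take the $p$-Laplacian. The resulting operator has type $(\mu,\nu)$.

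Let $w>0$ be the solution in $\cC_2$ with boundary values $d_\Gamma=\dist(\cdot,\Gamma)$. A point $(x,y_j,-2\rho_j)$ with $|x|\le1$ is joined to $\frac12e_n$ by a Harnack chain of $C|\log\rho_j|$ balls. Near height $-2\rho_j$ the wall of $K_j$ is a rotated Lipschitz graph at scale $\rho_j$. Theorem \ref{T1} at that scale and the Harnack inequality give
$$\rho_j^Cu_*\le w\le\rho_j^{-C}u_*\quad\text{on }K_j\cap\{z=-2\rho_j,\ |x|\le1\}.$$

Let $u,v$ be the solutions in $\cC_1$ with boundary values $z^+w$ and $w+d_\Gamma$. They vanish on $\Gamma$, and $0<u\le w\le v$. Let $K_j'=K_j\cap\cC_1\cap\{z<-2\rho_j\}$ and $T_j=H_j/\rho_j$. In $K_j'$ we have $v_*\sim e^{-\eps_jz/\rho_j}u_*$. Hence for $C'$ large the subsolution
$$\underline v=\rho_j^{C'}\big(v_*-C'e^{-(1-\eps_j)T_j}\big)$$
is negative within distance $\rho_j$ of the bottom, is below $d_\Gamma$ in $K_j'$, and is below $w$ on the top of $K'_j$. By comparison, $v\ge\underline v$ and $u\le\rho_j^{-C}u_*$ in $K_j'$. At the point $(0,y_j,-H_j/2)\in\cC_{1/2}$ we get
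$$\frac vu\ge c\,\rho_j^{C+C'}e^{\eps_jT_j/2}.$$
This tends to infinity, since $\eps_jT_j=\rho_j^{\alpha-1+1/\beta}$ is a negative power of $\rho_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\,{\rm(a)}]
Here $d=1$ and $\gamma=s/2<1$. The function $\rho=\omega^{-1}$ satisfies $0\le\rho'\le1$, and $\cC_1\subset\{|y|<\rho(z),\ z<Z\}$ with $Z=1+\omega(1)$. Write $\nabla^\perp\psi=\psi_ye_z-\psi_ze_y$, and set
$$E(z)=\exp\Big(-\int_z^Z\frac{dt}{\rho(t)}\Big),\qquad u=E\,(\rho-|y|),\qquad\psi=E^{p-1}y,\qquad F=\nabla^\perp\psi .$$
In the $(y,z)$ plane,
$$\nabla u=E\big(-\operatorname{sgn}y,\ 1-|y|/\rho+\rho'\big),\qquad F=E^{p-1}\big(-(p-1)y/\rho,\ 1\big).$$
So \eqref{H1} holds and $m\sim1/(\rho-|y|)$.

Let $\Psi=E^{p-1}\rho$, so that $p-1\le\rho\Psi'/\Psi\le p$, and let $X=\max\{|\psi|,\Psi/2\}\le\Psi$. Given small constants $c_1,c_2$, define an increasing function $\eps$ by $\eps(\Psi(z))=c_2\rho(z)^\gamma$, and set
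$$\phi(t)=\int_t^{\Psi(Z)}\eps(t')\frac{dt'}{t'},\qquad\Phi(t)=\int_0^te^{(p-1)\phi}.$$
For $t'<t$ we have $0\le\phi(t')-\phi(t)\le\eps(t)\log(t/t')$. Therefore $\Phi(t)/t=\Phi'(t)(1+O(\eps(t)))$. We take $v=ue^f$, where
$$f=c_1x_1+\phi(X),\qquad G=e^{(p-1)c_1x_1}\,\nabla^\perp\Big(\frac{\Phi(X)}X\psi\Big)+(mv)^{p-1}\Big(\frac{c_1}m\Big)^{s-1}e_1 .$$
Then $\dv G\ge0$, since the last term increases with $x_1$. Moreover
$$\nabla\Big(\frac{\Phi(X)}X\psi\Big)=\Phi'(X)\nabla\psi+\Big(\frac{\Phi(X)}X-\Phi'(X)\Big)\Big(\nabla\psi-\frac\psi X\nabla X\Big).$$
The last factor vanishes for $|y|>\rho/2$. It is $O(|F|)$ for $|y|<\rho/2$, where $m\sim1/\rho$. Also $|\nabla\phi(X)|\le Cc_2\rho^{\gamma-1}\le Cc_2m^{1-\gamma}$. Thus, in the notation \eqref{data},
$$h=\frac{c_1}me_1+O(c_2m^{-s/2}),\qquad k=\Big(\frac{c_1}m\Big)^{s-1}e_1+O(c_2m^{-s/2}),$$
where both error terms, like $a$ and $A$, are orthogonal to $e_1$. Choosing first $c_1$ and then $c_2$ small, we get $\kappa\sim(c_1/m)^s$ and \eqref{H2}. So $u$ is a solution and $v$ is a subsolution for an operator of type $(\frac12,\nu)$.

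Both functions vanish on $\Gamma$ and are Lipschitz, because $\phi(X)\le Cc_2(1+|\log E|)$. The solution in $\cC_1$ with the boundary values of $v$ lies above $v$. Finally, on the $z$ axis, $\log(v/u)$ tends as $z\to0$ to
$$\phi(0+)\ge c\int_0^Z\rho^{\gamma-1}dz\ge c\int_0^1t^{\gamma-1}\,d\omega(t)\ge c(1-\gamma)\int_0^1\omega(t)\,t^{\gamma-2}\,dt,$$
which is infinite by assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\,{\rm(b)}]
If $\mu$ or $\nu$ is zero we increase it slightly, keeping $\alpha<\alpha_*$. If $\mu=\frac12$, part (a) applies with $\omega(t)=t+t^\alpha$. So let $0<\mu<\frac12$ and $\nu>0$. Fix $\iota\in(0,1)$ so small that $\beta:=\frac1\gamma-\iota(1-\nu)$ satisfies $\alpha<1-1/\beta$. Fix an integer $d>(p+2)/(\iota\mu)$ and $n\ge d+3$. For $\eps$ small set
$$\tau=\eps^{1-2\mu},\qquad\delta=\eps^\beta,\qquad P=\tfrac{p+3}{p-1}|\log\tau|,\qquad\text{so that }\ (\delta/\tau)^s=\eps^{2-\iota}.$$
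Constants below do not depend on $\eps$. We build a solution whose flux lines are trapped in horizontal tubes where $m\sim\tau$. We work in the period $1-P<z<1$ of $\Sigma$, and write $w=(y,z)$, $\hat w=w/|w|$.

\medskip

\textit{Step 1.} We make the gradient small in a ball by a radial stretching, as in Meyers' example \cite{Me}. Let
\begin{gather*}
\sigma=\max\big\{\tau,\min\{1,(2|w|)^d\}\big\},\qquad u=e^{\tau x_2+\sigma z}\min\{1,2-2|y|\},\\
\varrho=(\sigma e^z)^{p-1},\qquad\Psi=\varrho\,|y|^d .
\end{gather*}
Thus $m\ge\tau$, and $\sigma=\tau$ for $|w|<r_1:=\frac12\tau^{1/d}$. For a function $Q$ of $(|y|,z)$, the field
$$X[Q]=\frac1{d\,|y|^{d-1}}\Big(\partial_{|y|}Q\;e_z-\partial_zQ\,\frac y{|y|}\Big)$$
is divergence free off the axis, and tangent to the level sets of $Q$. The axis has codimension $d\ge2$, so it is removable for the bounded fields used below. We compute
$$X[\Psi]=\varrho\Big(e_z-\frac{p-1}d\,y+(p-1)(e_z-\hat w_z\hat w)\,\mathbf 1_{\{r_1<|w|<1/2\}}\Big).$$
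In the annulus, $\nabla(\sigma z)=\sigma(e_z+d\,\hat w_z\hat w)$, and its product with $X[\Psi]$ is
$$\varrho\sigma\big(1+d\,\hat w_z^2+(p-1)(1-\hat w_z^2)(1-z)\big)\ge\varrho\sigma .$$
Outside the annulus $\sigma$ is constant and $y\cdot\nabla u\le0$, with $-y\cdot\nabla u\sim|\nabla u|$ for $|y|>\frac12$. Hence $u$ and the field $e^{(p-1)\tau x_2}X[\Psi]$ satisfy \eqref{H1}.

\medskip

\textit{Step 2.} We divert a thin bundle of flux lines into the $x_2$ direction. Let $r_2=cr_1$ with $c$ small. Let $R(z)$ be continuous, linear on $[-r_2,0]$ and on $[0,r_2]$, with
$$R=r_2(\tau r_2)^{1/d}\ \text{ for }z\le-r_2,\qquad R(0)=r_2,\qquad R=0\ \text{ for }z\ge r_2 .$$
Set $\psi=\tau^{p-1}R^d$ and $S=\{|z|<r_2,\ \Psi<\psi\}$. In $S$ we have $|y|\le2R$ and $|w|<r_1$. In the rest of the slab $|z|<r_2$ we have $|y|\ge R/2$. Let
$$J(z)=\lambda\tau\int_z^{r_2}\psi,\qquad\text{with $\lambda$ such that }J(-r_2)=\psi(-r_2)=\tau^pr_2^{d+1}.$$
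Then $\lambda\sim1$. Also $J\le\psi$ on $(-r_2,r_2)$, and $J\le\lambda\tau r_2\psi$ on $(0,r_2)$. Define
$$F=e^{(p-1)\tau x_2}\begin{cases}X[\Psi-\psi]&\text{outside }S,\\[2pt] J\,X[\Psi/\psi]+\frac\lambda{p-1}\,\varrho\,e_2&\text{in }S.\end{cases}$$
Both expressions are tangent to $\{\Psi=\psi\}$, and their vertical components agree on the base $z=-r_2$ of $S$. In $S$ we have $\dv(JX[\Psi/\psi])=J'\varrho/\psi=-\lambda\tau\varrho$. Hence $\dv F=0$.

Condition \eqref{H1} persists. In $S$ we have $\nabla\log u=\tau(e_2+e_z)$, and the field
$$JX[\Psi/\psi]=\frac J\psi\Big(X[\Psi]+\varrho\frac{R'}Ry\Big)$$
is $O(\varrho)$ with a nonnegative vertical component. Outside $S$ we have added to $X[\Psi]$ the field $\tau^{p-1}R'(R/|y|)^{d-1}y/|y|$. For $|w|<r_1$ this is $O(\varrho)$ and orthogonal to $\nabla u$. For $|w|\ge r_1$ it is at most $(2c)^{d-1}\tau^{p-1}$, which is negligible.

\medskip

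\textit{Step 3.} We construct the subsolution. Let $\Theta=1$ for $z\ge r_2/2$, and
$$\Theta=\min\{1,(2t-1)^+\},\qquad t=(\Psi/\psi)^{1/d}+2z^+/r_2,\qquad\text{for }z<r_2/2 .$$
For $z<r_2/2$ we have $R\ge c\tau^{3/d}$, and $|\nabla\log\varrho|\le C/r_1$. Hence $|\nabla\Theta|\le C\tau^{-(p+2)/d}$. For $z<-r_2$, $\Theta$ is a function of $\Psi$, and for $z>-r_2$ it equals $1$ outside $S$. So $F\cdot\nabla\Theta=0$ outside $S$. In $S$ only the term $z^+$ contributes to $F\cdot\nabla\Theta$. With $F_2=F\cdot e_2$, the bound on $J$ therefore gives
\begin{equation}\label{FT}
|F\cdot\nabla\Theta|\le C\tau F_2\qquad\text{everywhere}.
\end{equation}

By the choice of $P$, $\Theta=0$ near $z=1-P$. We extend everything to $\Sigma$ by requiring that $z\mapsto z+P$ multiply $u$ by $e^P$, multiply $F$ by $e^{(p-1)P}$, and add $1$ to $\Theta$. Now $S$ stands for the union of its translates. Let $v=ue^f$, where
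\begin{gather*}
f=\delta x_1-\eps(P\Theta+\tau x_2),\\
G=e^{(p-1)f}\big(F+K\eps PF_2\,e_2\big)+(mv)^{p-1}(\delta/m)^{s-1}e_1 .
\end{gather*}
By \eqref{FT}, $|F\cdot\nabla f|\le C\eps P\tau F_2$. So for a large constant $K$,
$$\dv G\ge(p-1)e^{(p-1)f}\big(F\cdot\nabla f+K\eps P\tau(1-\eps)F_2\big)\ge0 .$$

We check \eqref{H2}. Outside $S$ we have $A\cdot h=k\cdot a=0$ and $\kappa=(\delta/m)^s$. In $S$ we have $m=\sqrt2\,\tau$, and
$$|A\cdot h|+|k-k_1e_1|\le C\eps P,\qquad\kappa=(\delta/m)^s+O(\eps^2P)\sim\eps^{2-\iota}.$$
Thus $\kappa\sim(\delta/m)^s$ everywhere, and only the bound for $h-h_1e_1$ remains. By the choice of $d$, and since $m\ge\tau\ge\eps$ and $s\mu\le1$,
$$|h-h_1e_1|\le C\eps^{2\mu}P\,\tau^{-\frac{p+2}d}\,\frac\tau m\le\eps^{(2-\iota)\mu}\Big(\frac\tau m\Big)^{s\mu}=\Big(\frac\delta m\Big)^{s\mu}.$$
So Lemma \ref{l3} applies. Finally $|P\Theta-z|\le2P$. After taking $z+\tau x_2$ as the new vertical coordinate, $u$ and $v$ satisfy the hypotheses of Lemma \ref{l4}.
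\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\,{\rm(c)}]
Here $d=1$. All functions depend only on $x_1$ and $w=(y,z)$, and we omit the other coordinates. Fix $N$ and $\beta$ with
$$\frac1{1-\alpha}<\beta<\Big(\frac p2+\frac1N\Big)^{-1}.$$
For $\delta$ small let $\tau=\delta|\log\delta|$. Let $\ell^2$ be the mean of $\max\{\tau,|w|^N\}^{p-2}$ over the unit disc, and let $\eps=\delta\ell$. Since $N(2-p)>2$ we have $\ell^2\sim\tau^{p-2+2/N}$. Hence
\begin{equation}\label{ed}
\eps^2/\delta\to0,\qquad\delta/\eps^\beta\to0\qquad\text{as }\delta\to0 .
\end{equation}
We work in the slab $|y|<\pi/(2b)$, $b=\sqrt{p-1}$, which is a linear image of $\Sigma$.

\medskip

\textit{Step 1.} We first treat a linear equation with conductivity of order $\ell^2$ in the $x_1$ direction. Its coefficients form a travelling wave, as in a Brownian ratchet. For a small constant $\eta$ let $K=4/\eta$, and
\begin{gather*}
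\vartheta=z+x_1/\ell,\qquad q=1+\eta\cos\vartheta,\qquad f_0=-\eps z+K(\eps\sin\vartheta+2\delta x_1),\\
U=e^z\cos by,\qquad V=Ue^{(p-1)f_0}.
\end{gather*}
The mean of $q\,\partial_zf_0$ in $\vartheta$ is $\eps$. Therefore
$$\partial_z(q\,\partial_zf_0)+p\,q\,\partial_zf_0=\eps\big(p+KQ'(\vartheta)\big),$$
where $Q$ is a trigonometric polynomial with $|Q|\le C_1$, and $C_1$ is independent of $\eta$. Set
$$\lambda=\frac{2C_1-Q}{2+\cos\vartheta},\qquad M=\diag\Big(q+\frac{q_z}{p-1},\ q\Big),\qquad\mathbf B=e^{(p-2)z}\diag(\ell^2\lambda,M),$$
and $F^0=\mathbf B\nabla U$, $G^0=\mathbf B\nabla V$. Direct differentiation gives $\dv F^0=0$ and $\partial_1(\ell^2\lambda\,\partial_1f_0)=-\eps KQ'$. Dropping the term quadratic in $\nabla f_0$, we obtain
$$\dv G^0\ge(p-1)\,VU^{-2}\dv(U^2\mathbf B\nabla f_0)=p(p-1)\,\eps\,e^{(p-2)z}V>0 .$$

\medskip

\textit{Step 2.} We produce the large conductivity by thin wires on which the gradient is small. In a disc $|w-w_0|<\rho$ let
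$$\sigma=\max\{\tau,(|w-w_0|/\rho)^N\},\qquad T_1=\diag(1+N,1),\qquad T_2=\diag(1,1+(p-1)N).$$
The matrices are written in the polar frame (radial, angular), and are replaced by the identity where $\sigma=\tau$. For a constant $\xi\in\R^2$ the gradient of $\sigma\,\xi\cdot(w-w_0)$ is $\sigma T_1\xi$. Likewise $(\sigma^{p-1}T_2-I)\xi$ is the rotated gradient of a function vanishing on the circle, so its extension by zero is divergence free. Let $Y$ be the bounded radial field with $\dv Y=1-\ell^{-2}\sigma^{p-2}$. It vanishes on the circle by the definition of $\ell$.

Inside the disc we replace $V$ and $G^0=(G_1^0,G_w^0)$ by
\begin{gather*}
\tilde V=V+(\sigma-1)\nabla_wV(x_1,w_0)\cdot(w-w_0),\\
G=\Big(\ell^{-2}\sigma^{p-2}G_1^0,\ \ G_w^0+(\sigma^{p-1}T_2-I)G_w^0(x_1,w_0)+\partial_1G_1^0(x_1,w_0)\,Y\Big).
\end{gather*}
The same formulas applied to $U$ and $F^0$ define $u$ and $F$. We define $f$ by $e^{(p-1)f}=\tilde V/u$, and set $v=ue^f$.

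Below, $o(1)$ refers to $\rho\to0$ with $w_0$ and all the parameters fixed. It is uniform in $x_1$, since the data are periodic in $x_1$ up to the factor $e^{2(p-1)K\delta x_1}$. As $F_1^0=0$ we have $\dv F=0$, while
$$\dv G=\dv G^0+(\ell^{-2}\sigma^{p-2}-1)\big(\partial_1G_1^0-\partial_1G_1^0(x_1,w_0)\big)=(1+o(1))\dv G^0 .$$
Also $u/U=1+o(1)$, $f=f_0+o(1)$, and
$$\nabla u=(0,\sigma T_1\nabla_wU)+o(1),\qquad\nabla f=(\partial_1f_0,\sigma T_1\nabla_wf_0)+o(1).$$
In the notation \eqref{data}, the definitions of $F$ and $G$ give
\begin{equation}\label{AB}
A=Ba+o(1),\qquad A+k=B\big(a+(p-1)h\big)+o(1),
\end{equation}
where
$$B=\big(\sigma e^z/|\nabla u|\big)^{p-2}\diag\big(\lambda,\ T_2MT_1^{-1}\big).$$
We have $|\nabla u|\sim\sigma e^z$ and $M=I+O(\eta)$. So for $\eta$ small, $B$ is bounded and coercive, and $|B-B^t|\le C\eta$, with constants depending only on $p$ and $N$. In particular \eqref{H1} holds.

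\medskip

\textit{Step 3.} We check \eqref{H2}. By homogeneity it suffices to do so for
$$\hat h=\frac{a+h}{1+t}-a,\qquad\hat k=\frac{A+k}{(1+t)^{p-1}}-A,\qquad t:=\frac{A\cdot h}{A\cdot a}.$$
This choice gives $A\cdot\hat h=0$. Let $m_0=|\nabla\log U|\ge1$. Since $m\sim\sigma m_0$ and $a_1=A_1=0$,
$$\frac{cK\delta}{m_0}\le h_1\le\frac{CK}{|\log\delta|},\qquad|t|+|h-h_1e_1|\le\frac{CK\eps}{m_0}.$$
By \eqref{ed}, if $\delta$ is small then $\hat h$ is small and $t^2\le\eta|\hat h|$. For $\rho$ small, \eqref{AB} then gives
$$\hat k=(p-1)(1+t)^{2-p}B\hat h+O(\eta|\hat h|),\qquad B\hat h\cdot a=A\cdot\hat h+O(\eta|\hat h|)=O(\eta|\hat h|).$$
Hence $\hat k\cdot\hat h\sim|\hat h|^2\sim|\hat k|^2$ and $|\hat k\cdot a|\le C\eta|\hat h|$. This is \eqref{H2} with $\mu=\nu=\frac12$ and $C_0=C_0(p,N)$, provided we choose first $\eta$, then $\delta$, then $\rho$ small.

By Vitali's theorem we can cover the strip $|y|<\pi/(2b)$, up to a null set, by disjoint discs which are small enough for all of the above. We make the replacement in each of them. The corrections have disjoint supports. Those of the functions have locally bounded gradients, and those of the fields are locally bounded together with their divergences. So $u,v$ are locally Lipschitz in the closed slab, $\dv F=0$ and $\dv G\ge0$. Lemma \ref{l3} gives an operator of type $(\frac12,\frac12)$ with $\Lambda$ independent of $\delta$. Finally $u\sim U$, and $|f+\eps z|\le1+2K\delta|x_1|\le1+\eps^\beta|x_1|$ by \eqref{ed}. Lemma \ref{l4} completes the proof.
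\end{proof}

\begin{thebibliography}{HKM}

\bibitem[A1]{A1} H. Aikawa, \emph{Intrinsic ultracontractivity via capacitary width}, Rev. Mat. Iberoam. 31 (2015), 1041--1106.

\bibitem[A2]{A2} H. Aikawa, \emph{Construction of a domain that fails the global boundary Harnack principle via the Helmholtz equation}, J. Lond. Math. Soc. (2) 93 (2016), 721--740.

\bibitem[BBB]{BBB} R. Ba\~nuelos, R. F. Bass, K. Burdzy, \emph{H\"older domains and the boundary Harnack principle}, Duke Math. J. 64 (1991), 195--200.

\bibitem[BB]{BB} R. F. Bass, K. Burdzy, \emph{A boundary Harnack principle in twisted H\"older domains}, Ann. of Math. 134 (1991), 253--276.

\bibitem[DS]{DS} D. De Silva, O. Savin, \emph{On the Boundary Harnack Principle in H\"older domains}, arXiv:2005.03079.

\bibitem[F]{F} F. Ferrari, \emph{On boundary behavior of harmonic functions in H\"older domains}, J. Fourier Anal. Appl. 4 (1998), 447--461.

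\bibitem[H]{H} T. Hara, \emph{Boundary Harnack principle for $p$-harmonic functions on uniform domains}, arXiv:2612.00618.

\bibitem[HKM]{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Oxford University Press, 1993.

\bibitem[LN1]{LN1} J. L. Lewis, K. Nystr\"om, \emph{Boundary behaviour for $p$ harmonic functions in Lipschitz and starlike Lipschitz ring domains}, Ann. Sci. \'Ecole Norm. Sup. (4) 40 (2007), 765--813.

\bibitem[LN2]{LN2} J. L. Lewis, K. Nystr\"om, \emph{Boundary behavior and the Martin boundary problem for $p$ harmonic functions in Lipschitz domains}, Ann. of Math. 172 (2010), 1907--1948.

\bibitem[Ma]{Ma} V. Maz'ya, \emph{Sobolev spaces with applications to elliptic partial differential equations}, 2nd ed., Springer, 2011.

\bibitem[Me]{Me} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 189--206.

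\bibitem[S]{S} J. Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. 111 (1964), 247--302.

\end{thebibliography}

\end{document}
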